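\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{recipe}[thm]{Recipe}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lf}{\operatorname{lf}}

\begin{document}

\begin{abstract}
In this article we give an elementary proof of the Casals--Murphy recipe, which converts a Weinstein Lefschetz fibration into a Legendrian handlebody. First we obtain the front of the skeleton of a plumbing by shrinking discs, with no $h$--principle. Then we read the fronts of the vanishing cycles directly from the formula for a Dehn twist, with no auxiliary surgeries. The argument describes the front of an arbitrary word in Dehn twists in closed form.
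\end{abstract}

\title{Legendrian Fronts for Words in Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this article we reprove the result that R.~Casals and E.~Murphy single out as the main theorem of \cite{CM}, their Recipe 3.3. Its input is a Lefschetz fibration $W=\lf(F;V_1,\ldots,V_d)$ whose vanishing cycles have been written, usually by means of a bifibration, as words
\begin{equation}\label{eq:word}
V=\tau_{S_\ell}^{\e_\ell}\cdots\tau_{S_1}^{\e_1}(S_0),\qquad \e_j=\pm1,
\end{equation}
in the spheres of a known collection $\L$. Its output is a front diagram for a Weinstein handle decomposition of $W$.

The diagram is governed by one local rule. Suppose that the fronts of the lifts of $S$ and $L$ have a \emph{definite tangency}: they are graphs which touch at a nondegenerate maximum or minimum of their difference. To lift $\tau_S^{\pm1}(L)$, the two sheets are joined there along a sphere of cusps or through a cone point, as follows:
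\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & S\text{ above }L & S\text{ below }L\\ \hline
\tau_S & \text{cusp} & \text{cone}\\
\tau_S^{-1} & \text{cone} & \text{cusp}
\end{array}
\end{equation}
We prove the recipe in the following form. Trees of discs, sums and chains are introduced in Definitions \ref{def:tree}, \ref{def:sum} and \ref{def:chain}.

\begin{thm}\label{thm:main}
Let $W=\lf(F;V_1,\ldots,V_d)$ have dimension $2m+2\geq4$, where each $V_i$ is a word \eqref{eq:word} in a collection $\L$ of framed exact Lagrangian spheres in $F$.
\begin{itemize}
\item[a.] Put the letters of a word in general position, take one Reeb translate of the lift of $S_j$ for each chain ending at $j$, and form the sum at each double point. The result $\La(V)$ is Legendrian isotopic to a lift of $V$, and at definite tangencies the sums follow \eqref{eq:table}. The manifold $W$ is obtained from $F\times\C$ by attaching handles along $\La(V_1),\ldots,\La(V_d)$, placed at increasing heights.
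\item[b.] Let $F$ be a plumbing of spheres along a tree $T$, and $\L$ its set of zero sections. Any tree of discs of type $T$ in $J^1\R^m$, with a subcritical handle along the boundary of each disc, is a diagram for $F\times\C$ and the lifts of $\L$. In it, small Reeb translations are vertical. If the discs are graphs with definite tangencies, then every word can be drawn using only cusp and cone sums.
\item[c.] A handle slide over a $(-1)$--surgery sphere is a cusp sum with a Reeb push--off of that sphere. Over a $(+1)$--surgery sphere it is a cone sum.
\end{itemize}
\end{thm}

The proof in \cite{CM} has three parts. The skeleton is identified by finding loose charts and applying the $h$--principle of \cite{Mu}, or the theorem of \cite{FT} in dimension three \cite[Proposition 2.12]{CM}. Each twist is traded for a cancelling pair of contact surgeries \cite[Proposition 2.23]{CM}. These are then removed by handle slides, whose fronts are computed in coordinates on a Weinstein handle \cite[Proposition 2.14]{CM}. The later accounts \cite{Li,BO} rely on this proof. For curves on ribbon surfaces in dimension three there is a different algorithm, due to E.~Stenhede \cite{St}.

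Two observations shorten the argument. First, below the subcritical handles the skeleton consists of \emph{discs}, and a tree of discs can be shrunk one leaf at a time. Second, a Dehn twist lifts to a contactomorphism of $F\times\R$, and so it can be applied to the diagram itself. It turns a paraboloid into the hypersurface of revolution with radius
\[ r(t)=\pm t\pm\theta(t), \]
where $t$ is the slope and $\theta$ is the decreasing profile of the twist. If the signs agree, $r$ has a critical point and we see a cusp. If they differ, $r$ has a zero and we see a cone. Handle slides become a corollary, and are not needed in order to produce the diagram.

The local picture is not new. P.~Seidel \cite[Appendix A]{Se99} identified a Dehn twist with Polterovich surgery in the case of one intersection point; see \cite{BC} for several points and \cite{MW} for an approach through the geodesic flow. The cusp and cone fronts of the two Polterovich surgeries were computed by Casals, Murphy and Presas \cite[Theorem 6.3]{CMP}, and Lemma \ref{lem:table} is a version of that computation. Proposition \ref{prop:trees} is an analogue of a lemma of Eliashberg and Fraser on Legendrian trees in $3$--manifolds \cite[Lemma 1.3]{EF}, and our chains imitate the twisted complex of an iterated twist \cite{Se08}. What we add is the elementary treatment of the skeleton and the induction which handles all words. We do not repeat the computations for particular affine varieties in \cite[Section 4]{CM}, which start from the recipe.

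Section \ref{sec:fronts} constructs the fronts, Section \ref{sec:lef} assembles the recipe and proves Theorem \ref{thm:main}, and Section \ref{sec:ex} draws two families of words.

\medskip
{\bf Note}: We use the standard neighborhood theorems and the contact disc theorem: two contact embeddings of the standard closed ball in a connected contact manifold are ambient isotopic \cite[Theorem 2.6.7]{Ge}. We also use that, up to Weinstein deformation, attaching data can be isotoped and geometrically cancelling handles erased \cite[Chapter 12]{CE}.\hfill$\Box$

{\bf Notation}: The space $J^1\R^m$ has contact form $dz-p\,dq$ and front projection $(q,z)$. We give $F\times\C$ the form $\la+\frac12(x\,dy-y\,dx)$, where $\zeta=x+iy$ is the coordinate on $\C$. The Liouville flow identifies the hypersurface $\{x=2\}$, with $z=y$, with an open subset $(F\times\R,dz+\la)$ of the contact boundary. All Legendrian lifts are taken there. We write $\La+c$ for a Reeb translate, and call a map \emph{strict} if it preserves contact forms. Spheres are \emph{framed}, i.e.~parametrized up to isotopy and orthogonal maps, and so are discs. A common point of two Legendrians is a \emph{node} if their tangent spaces span the contact hyperplane.\hfill$\Box$

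\section{Fronts}\label{sec:fronts}

We begin with the normal form of a node, which is used throughout.

\begin{lemma}\label{lem:node}
Let the zero section $A\subseteq J^1\R^m$ and a Legendrian $B$ have a node at the origin. Then a contact isotopy, supported near the origin and fixing $A$, carries the germ of $B$ to the fibre $\{q=0,z=0\}$. It is strict near the origin.
\end{lemma}

\begin{proof}
The germ of $B$ is a graph over the $p$--plane, so it is $\{q=\nabla G,\ z=p\cdot\nabla G-G\}$ for a function $G(p)=O(|p|^2)$. The strict isotopy
\[ (q,p,z)\longmapsto\big(q-s\nabla G,\ p,\ z-s(p\cdot\nabla G-G)\big),\qquad s\in[0,1], \]
carries it to the fibre. Its Hamiltonian $G(p)$ vanishes to second order along $A$, and still does after being cut off.
\end{proof}

Cutting off in $(q,p)$ only, we obtain the same statement for two transverse Lagrangians.

\subsection{Legendrian skeleton}

Let $F_T$ be the plumbing of copies of $T^*S^m$ along a tree $T$, with zero sections $L_v$.

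\begin{definition}\label{def:tree}
A {\bf tree of discs} of type $T$ is a family of closed Legendrian discs $D_v$ such that $D_v\cap D_w$ is one interior node if $v,w$ are adjacent, and is empty otherwise.

For $m=1$ we also choose a root and orient the arcs so that each meets its parent positively. The order of the nodes along each arc is then part of the type, and $F_T$ is plumbed with the corresponding cyclic orders.\hfill$\Box$
\end{definition}

Every type is realized in $J^1\R^m$ by graphs with definite tangencies. Start with the function $0$ on a ball. If $w$ is a child of $v$, take $f_w=f_v\pm|q-q_w|^2$ on a very small ball about a new point $q_w$ in the domain of $f_v$.

\begin{prop}\label{prop:trees}
Two trees of discs $\{D_v\}$ and $\{D'_v\}$ of the same type in a connected contact manifold are related by an ambient contact isotopy, which respects framings.
\end{prop}

\begin{proof}
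By Lemma \ref{lem:node}, a slight enlargement of $D_v$ has a $1$--jet neighborhood in which the adjacent discs are fibres. Cutting off the Hamiltonian $-\langle p,X(q)\rangle$ gives the following fact.
\begin{itemize}
\item[$(*)$] A vector field $X$ on $D_v$ extends to a contact vector field supported near $D_v$, and tangent to each adjacent disc whose node is a zero of $X$.
\end{itemize}
Suppose first that $T$ has one vertex. The neighborhood theorem gives a contactomorphism of small balls about the centers of the discs, which matches their parametrizations. Shrink the discs into these balls by $(*)$, and apply the contact disc theorem.

In general, let $w$ be a leaf with parent $v$, and assume by induction that the two trees agree except at $w$. Apply $(*)$ to $D_v$ to slide the node of $D_w$ to that of $D_w'$, keeping the other nodes fixed. This is possible for $m\geq2$ because their complement is connected, and for $m=1$ because the orders agree. By Lemma \ref{lem:node} we can make the germs of $D_w$ and $D'_w$ at the node equal, and by $(*)$ we can shrink both discs into this common germ. They are now two embeddings of $D^m$ in $\R^m$ around the origin. Up to a reflection, these differ by a diffeotopy fixing the origin, which extends by $(*)$. For $m=1$ no reflection occurs, as both arcs meet $D_v$ positively. Each of these moves preserves the discs other than $D_w$ and $D'_w$.
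\end{proof}

Next we recall what the diagram means. A subcritical handle of index $m$ is a product $h\times\C$, where $h$ is a $2m$--dimensional handle with Lagrangian core $C$. The Lagrangian $C\times\R_{\geq0}$ is tangent to the Liouville field. It meets a level below the critical point in a Legendrian collar of the attaching sphere, and a level above it in a Legendrian disc. Given a Legendrian disc $D$, we attach the handle along $\partial D$ so that this collar lies in $D$; thus the inward normal of $D$ frames the symplectic normal bundle of $\partial D$. Then $D$ closes up to a Legendrian sphere $\wh D$. The contact form is unchanged outside a small neighborhood of $\partial D$, the \emph{wormhole}.

In order to compare Reeb push--offs with vertical ones we use Moser's argument.

\begin{lemma}\label{lem:form}
Let $K\subseteq F\times\{0\}$ be a finite union of closed, pairwise transverse Lagrangians, to each of which $\la$ restricts as zero. Let $\alpha_0=dz+\la$ and $\alpha_1=e^f\alpha_0$. Then there is a contact isotopy $\psi_s$, preserving each of these Legendrians, with $\psi_1^*\alpha_1=\alpha_0$ near $K$.
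\end{lemma}

\begin{proof}
Let $R_s$ be the Reeb field of $\alpha_s=e^{sf}\alpha_0$. Near each point of $K$ there is a function which vanishes on $K$ and has differential $\alpha_0$ at that point. At a smooth point, use a $1$--jet chart. At an intersection point $\la=0$, so use $z$. Such a function increases along every $R_s$ near the point. Patching with a partition of unity, we obtain a function whose zero set $\Pi\supseteq K$ is, near $K$, a hypersurface transverse to all the $R_s$.

Solve $dH_s(R_s)=-f$ with $H_s|_\Pi=0$, and cut off away from $K$. The contact Hamiltonian $H_s$, taken with respect to $\alpha_s$, vanishes on $K$. Hence its flow $\psi_s$ preserves each Legendrian, and near $K$ we have
\[ \tfrac{d}{ds}\psi_s^*\alpha_s=\psi_s^*\big((f+dH_s(R_s))\,\alpha_s\big)=0.\qedhere \]
\end{proof}

\begin{prop}\label{prop:skel}
Let $\{D_v\}$ be a tree of discs of type $T$ in $J^1\R^m\subseteq\partial D^{2m+2}$, and attach a subcritical handle along each $\partial D_v$. The result is Weinstein equivalent to $F_T\times\C$. The equivalence takes $\wh D_v$ to $L_v\times\{0\}$, and can be made strict near the union of these spheres.
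\end{prop}

\begin{proof}
Choose on each $L_v$ a Morse function with a highest critical point $o_v$ of index $m$, below which there is one minimum at each plumbing point, these minima being joined in a row by $1$--handles. For $m=1$ use the order prescribed by the type; if $T$ is a point use a single minimum. On $T^*L_v$ take the form $-p\,dq+d\langle p,X_v\rangle$, for a suitable gradient--like field $X_v$ equal to $q/2$ near the minima. These forms are radial at the plumbing points. They glue to the usual Weinstein structure $(\la,\varphi)$ on $F_T$, whose Liouville field is tangent to the $L_v$ and whose critical points are the chosen ones, cf.~\cite[Example 11.12]{CE}. We take all the $o_v$ at the top critical level.

Put $\Phi=\varphi+|\zeta|^2$ and let $c$ lie just below that level. The domain $\{\Phi\leq c\}$ is a tree of $0$--handles and $1$--handles, so it is equivalent to the standard ball. Its boundary contains the Legendrian discs
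\[ E_v=(L_v\times\R_{\geq0})\cap\{\Phi=c\}, \]
which form a tree of type $T$. By the description above, passing the critical point $(o_v,0)$ attaches a handle along $\partial E_v$. It closes $E_v$ up to the trace of $L_v\times\R_{\geq0}$ on the contact boundary, which is $L_v\times\{0\}\subseteq F_T\times\R$. Now move $\{E_v\}$ to $\{D_v\}$ by Proposition \ref{prop:trees}, carrying the handles along, and apply Lemma \ref{lem:form}.
\end{proof}

\begin{remark}\label{rmk:other}
Lemma \ref{lem:form} is not specific to trees: in any front picture of such a skeleton $K$, the vertical may serve as the Reeb direction. Moreover, every fibre has a projection with vertical Reeb flow. Take a Weinstein structure on $F$ with a single minimum, radial near it. The complement of the cocores of the other handles is $(\R^{2m},\frac12(q\,dp-p\,dq))$. Its product with $\R$ is a chart on the boundary of the $0$--handle of $F\times\C$, and $z\mapsto z+\frac12p\cdot q$ identifies it strictly with $J^1\R^m$.\hfill$\Box$
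\end{remark}

\subsection{Cusps and cones}

Fix a smooth function $\theta:[0,\infty)\to[0,\pi]$ with $\theta(0)=\pi$, which is affine on $[0,\frac12]$, has $\theta''>0$ on $(\frac12,1)$, and vanishes on $[1,\infty)$. Put $\theta_\delta(t)=\theta(t/\delta)$, and let $\Gamma_s$ be the unit speed geodesic flow on $T^*S^m$ minus the zero section. For $\e=\pm1$ define, on $J^1S^m$,
\begin{equation}\label{eq:twist}
\wt\tau^{\e}(q,p,z)=\Big(\Gamma_{-\e\theta_\delta(|p|)}(q,p),\ z+\e\int_{|p|}^\infty s\,\theta_\delta'(s)\,ds\Big).
\end{equation}
The first entry is the Dehn twist $\tau^\e$, with $\tau$ right--handed for $dq\wedge dp$. Since $\theta$ is affine near $0$, the map extends smoothly over $p=0$. It is the identity for $|p|\geq\delta$, and it changes $z$ by $O(\delta)$. It is strict, because flowing for a time $s(|p|)$ adds $|p|\,ds$ to $p\,dq$.

Thus a framed exact sphere $S\subseteq F$ and a Weinstein neighborhood of it give a strict contactomorphism $\wt\tau_S^\e$ of $F\times\R$ covering $\tau_S^\e$. Changing the neighborhood or $\delta$, or moving $S$ by a Hamiltonian isotopy, changes it by a contact isotopy.

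Let $(Q,P,Z)$ be the coordinates on $J^1S^m$ induced by normal coordinates at a point $x$. The image of the fibre $\{Q=0,Z=0\}$ under \eqref{eq:twist} is
\begin{equation}\label{eq:neck}
N^\e:\quad Q=-\e\theta_\delta(t)u,\quad P=tu,\quad Z=\e\int_t^\infty s\,\theta_\delta'(s)\,ds,\qquad t>0,\ u\in S^{m-1},
\end{equation}
together with one point over $-x$. For $t\geq\delta$ this is still the fibre. The rest is the $1$--jet of $\delta g$, where $g$ is a smooth function on $S^m\setminus\{x\}$ which does not depend on $\delta$.

\begin{definition}\label{def:sum}
Let $A,B$ be Legendrians with a node. By Lemma \ref{lem:node} there are strict Darboux coordinates with $A=\{P=0,Z=0\}$ and $B=\{Q=0,Z=0\}$. For $0<\delta\ll\rho\ll1$, the {\bf $\e$--sum} of $(A,B)$ replaces $A\cup B$ in the box $\{|Q|,|P|,|Z|\leq\rho\}$ by $N^\e$, with $\delta g$ cut off to zero across $\rho/2\leq|Q|\leq\rho$.\hfill$\Box$
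\end{definition}

The sum is well defined up to Legendrian isotopy near the node. Indeed, conjugation by the dilations $(aQ,aP,a^2Z)$ deforms any change of such coordinates to an element of $GL(m)$. This group retracts to $O(m)$, which preserves $N^\e$. When $A$ is a framed sphere, we parametrize the sum by stretching a small disc of $B$ over $A$ as in \eqref{eq:neck}. With this convention the isotopies below respect framings.

\begin{lemma}\label{lem:table}
Suppose that the fronts of $A$ and $B$ have a definite tangency at the node. Set $\sigma=1$ if $B$ is above $A$, and $\sigma=-1$ otherwise. The front of the $\e$--sum joins the two sheets along a sphere of cusps if $\e\sigma=-1$, and through a cone point if $\e\sigma=1$.
\end{lemma}

\begin{proof}
A vertical shear and the Morse lemma, both of which act on fronts by diffeomorphisms, turn the sheets into $z=0$ and $z=\sigma|q|^2/2$. Lemma \ref{lem:node} then gives $Q=q-\sigma p$ and $P=p$. By \eqref{eq:neck}, the front of the sum is obtained by rotating a plane curve $(r(t),z(t))$:
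\begin{equation}\label{eq:r}
q=r(t)u,\qquad dz=t\,dr,\qquad r(t)=\sigma t-\e\theta_\delta(t).
\end{equation}
If $\e\sigma=-1$, then $\sigma r=t+\theta_\delta$ is positive. For small $\delta$ it has exactly one critical point, a nondegenerate minimum. So the curve avoids the axis and has one ordinary cusp. Its two branches have different slopes $t$ over each value of $r$, and do not meet again.

If $\e\sigma=1$, then $\sigma r=t-\theta_\delta$ has positive derivative and one zero. So the curve is a strictly monotone graph, crossing the axis with nonzero slope. Its rotation consists of two sheets meeting only at a cone point.
\end{proof}

This is the rule \eqref{eq:table}. Nothing prevents us from drawing the sum at other tangencies: for the sheets $z=0$ and $z=\frac12\langle Mq,q\rangle$, the same substitution gives $q=M^{-1}p-\e\theta_\delta(|p|)\,p/|p|$.

\subsection{Legendrian stacking}

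The next lemma does not require $\La$ to be the lift of an embedded Lagrangian. This is what allows us to iterate it.

\begin{lemma}\label{lem:one}
Let $\La_S$ be a lift of a framed exact sphere $S\subseteq F$. Let $\La\subseteq F\times\R$ be a closed Legendrian whose image in $F$ agrees near $S$ with a Lagrangian submanifold transverse to $S$. Suppose that the points of $\La$ over $S$ lie on distinct translates $\La_S+c_1,\ldots,\La_S+c_k$. Then $\wt\tau_S^\e(\La)$ is Legendrian isotopic to the result of taking the $\e$--sum of $(\La_S+c_i,\La)$ at each of these points.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:node}, choose a Weinstein neighborhood of $S$ in which the transverse Lagrangian is a union of cotangent fibres. Over it, $\La$ consists of $k$ fibres at the heights $c_i$. The twist replaces the $i$th fibre by a copy of $N^\e+c_i$, and fixes the rest of $\La$. This differs from the sum only in that $\delta g$ has not been cut off. Interpolate linearly between $\delta g$ and its cut--off. The $i$th piece moves within $O(\delta)$ of $\La_S+c_i$, so for small $\delta$ the pieces remain disjoint.
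\end{proof}

Consider now a word \eqref{eq:word}. Perturb its letters independently by Hamiltonian isotopies, so that $S_0,\ldots,S_\ell$ are pairwise transverse and have no triple points. Choose lifts $\La_j$, with height functions $z_j:S_j\to\R$. For $x\in S_i\cap S_j$ with $i<j$, put $\Delta(x)=z_i(x)-z_j(x)$.

\begin{definition}\label{def:chain}
A {\bf chain} ending at $j$ is a sequence $\kappa=(x_1,\ldots,x_b)$ with $x_a\in S_{j_{a-1}}\cap S_{j_a}$ and $0=j_0<j_1<\cdots<j_b=j$. The empty chain ends at $0$. The {\bf sheet} of $\kappa$ is
\[ \La_\kappa=\La_j+c_\kappa,\qquad c_\kappa=\Delta(x_1)+\cdots+\Delta(x_b). \]
The letters are in {\bf general position} if, in addition to the conditions above, distinct chains with the same end have distinct heights $c_\kappa$.\hfill$\Box$
\end{definition}

General position is generic. Indeed, a chain is determined by its set of points, and the numbers $\Delta(x)$ can be varied independently by adding to each $\La_j$ the $1$--jet of a small function which is locally constant near the intersection points.

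If $\kappa x$ extends $\kappa$ by the point $x$, then $\La_\kappa$ and $\La_{\kappa x}$ have a node over $x$, by the definition of $\Delta$. There are no other intersections. For if $\La_\kappa$ meets a sheet $\La_{\kappa'}$ with a later end over $x$, then $c_{\kappa'}=c_{\kappa x}$, and so $\kappa'=\kappa x$. We define $\La(V)$ to be the union of all the sheets, with the $\e_j$--sum of $(\La_{\kappa x},\La_\kappa)$ taken at each node, where $j$ is the end of $\kappa x$.

\begin{prop}\label{prop:stack}
The Legendrian $\La(V)$ is Legendrian isotopic in $F\times\R$ to a lift of $V$.
\end{prop}

\begin{proof}
Let $\La^j$ be formed in the same way from the chains which end at or before $j$, so that $\La^0=\La_0$. Take the sums in boxes so small that the box over a point of $S_i\cap S_{i'}$ misses the preimages of all the other letters. Then, over a neighborhood of $S_j$, the Legendrian $\La^{j-1}$ is just the union of its sheets. Its points over $S_j$ correspond to the chains $\kappa x$ ending at $j$, and they lie on the distinct translates $\La_j+c_{\kappa x}$. By Lemma \ref{lem:one}, $\wt\tau_{S_j}^{\e_j}(\La^{j-1})$ is isotopic to $\La^j$. Contactomorphisms preserve isotopy, so $\La^\ell=\La(V)$ is isotopic to $\wt\tau_{S_\ell}^{\e_\ell}\cdots\wt\tau_{S_1}^{\e_1}(\La_0)$, which is a lift of $V$.
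\end{proof}

For a plumbing, all these data can be seen in the front.

\begin{prop}\label{prop:draw}
Suppose that in Proposition \ref{prop:skel} the discs $D_v$ are graphs of functions $f_v$ with definite tangencies, and let $V$ be a word with letters $L_{v_0},\ldots,L_{v_\ell}$. Then $\La(V)$ can be chosen arbitrarily close to the skeleton, with only cusp and cone sums, all outside the wormholes. Its sheets pass through each wormhole as disjoint graphs over $\wh D_v$.
\end{prop}

\begin{proof}
Identify a neighborhood of $\wh D_v$ strictly with a neighborhood of the zero section of $J^1S^m$, so that outside the wormhole the $1$--jet of $h$ has front $z=f_v+h$. The wormhole corresponds to a cap in $S^m$.

Let $\La_j$ be the $1$--jet of a small function $h_j$ on $\wh D_{v_j}$. We start with distinct linear functions on $S^m\subseteq\R^{m+1}$, choosing the identification so that the cap avoids the critical points of their differences. Two copies of the same sphere then meet in $F$ at the maximum and the minimum of $h_i-h_j$. Copies of adjacent spheres meet once, near the plumbing point, and other copies are disjoint. In each case $x$ is a nondegenerate local extremum of the difference of two graphs, and $\Delta(x)$ is the vertical gap there. This persists under a small perturbation to general position, so Lemma \ref{lem:table} applies to every sum.

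Over a slightly larger cap the differences $h_i-h_j$ have no critical points. Hence the functions $h_j+c_\kappa$ defining the sheets take distinct values at a generic point $o$ of the cap. Precompose all the $h_j$ on this sphere with one diffeomorphism, supported in the larger cap, which squeezes the cap into a tiny neighborhood of $o$. Its derivative can be bounded independently of the amount of squeezing, so the $h_j$ remain $C^1$--small. No intersection point or height changes, and the graphs are now disjoint over the cap.
\end{proof}

Disjoint graphs over a cap, with given germs at its boundary, form a convex set. So the visible part of the front determines $\La(V)$.

\subsection{Handle slides}

Let $\La$ be a framed Legendrian sphere in any contact manifold, with a neighborhood in $J^1\La$. We use the standard description of contact surgery along $\La$, see \cite[Section 9]{Av} and \cite[Theorem 4.4]{vK}. Contact $(-\e)$--surgery cuts the neighborhood along $\{z=0\}$ and reglues it so that the Reeb flow passes through $\tau^{\e}$; the case $\e=1$ is the effect of a Weinstein handle. In other words, the surgered neighborhood has a lower and an upper chart. They agree with the old coordinates below and above the cut respectively, and $\wt\tau^\e$ converts the lower to the upper.

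\begin{prop}\label{prop:slide}
Let a Legendrian $\Sigma$ meet the neighborhood in one sheet, with front $z=-c-|q|^2/2$ for a small $c>0$. Form $\Sigma'$ by pushing the vertex of this sheet through $\La$ until it touches $\La+c$. After $(-1)$--surgery on $\La$, the Legendrian $\Sigma$ is isotopic to the cusp sum of $\La+c$ and $\Sigma'$. After $(+1)$--surgery it is isotopic to their cone sum. The same holds with the picture upside down.
\end{prop}

\begin{proof}
Push by adding a radially nonincreasing bump function, equal to $2c$ near $q=0$. The slope vanishes only at the vertex, so for small $\delta$ the part of the sheet in $\{|p|\leq\delta\}$ is simply translated. Performed in the lower chart, this is a Legendrian isotopy in the surgered manifold. At its end that part lies above the cut, where in the upper chart it is $\wt\tau^\e(\Sigma')$. The isotopy of Lemma \ref{lem:one} takes place near $\La+c$, and turns it into the $\e$--sum. Now apply Lemma \ref{lem:table} with $\sigma=-1$. Pushing down from above reverses both $\e$ and $\sigma$.
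\end{proof}

\section{Lefschetz Fibrations}\label{sec:lef}

\subsection{Vanishing cycles and matching paths}

We need the same two classical facts as \cite{CM}.

First, the total space $\lf(F;V_1,\ldots,V_d)$ is obtained from $F\times\C$ by attaching handles along lifts of the $V_i$ which occupy disjoint intervals of pages, in counterclockwise order \cite[Section 6.2]{GP}. Deforming an arc of the circle in $\C$ to the line $\{x=2\}$, we may take the lifts in $F\times\R$, in disjoint increasing intervals of heights. These intervals can be moved far apart. Hence each lift may be replaced by any Legendrian isotopic to it in $F\times\R$, as long as the heights are kept in order.

Second, let $\beta,\gamma$ be matching paths for a Lefschetz fibration $F\to\C$, with matching spheres $S_\beta,S_\gamma$. The half twist of $\beta$ along $\gamma$ has matching sphere isotopic to $\tau_{S_\gamma}(S_\beta)$ \cite[Lemma 7.1]{MS}. Thus words in half twists give words \eqref{eq:word}.

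\subsection{The recipe}

We keep the numbering of the steps in \cite{CM}.

\begin{recipe}\label{recipe}
Let $W=\lf(F;V_1,\ldots,V_d)$.
\begin{itemize}
\item[1.] Choose spheres $\L$ in $F$ and draw their lifts. For a plumbing, draw a tree of discs with a wormhole along each boundary. For other fibres see Remark \ref{rmk:other}.
\item[2--4.] Present $\L$ and the $V_i$ by matching paths, and write the paths of the $V_i$ as words in half twists along those of $\L$.
\item[5.] For each word, draw the sheets of its chains and join them at their nodes, following \eqref{eq:table} at definite tangencies.
\item[6.] Raise the $i$th component by $i$ times a fixed height.
\item[7.] Simplify by Legendrian isotopies, handle slides and cancellations.\hfill$\Box$
\end{itemize}
\end{recipe}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the recipe]
Steps 2--4 produce the words, by the second fact above. Proposition \ref{prop:stack} shows that Step 5 produces their lifts, and Lemma \ref{lem:table} gives the fronts of the sums. By the first fact, Step 6 produces an attaching link for $W$. This proves (a).

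For (b), Proposition \ref{prop:skel} gives the diagram, and a neighborhood of the skeleton in which Reeb translations are vertical outside the wormholes. Choose $\eta>0$ so that translating the skeleton by at most $(d+1)\eta$ keeps it in this neighborhood. By Proposition \ref{prop:draw}, we can take each $\La(V_i)$ inside $\{|z|<\eta/3\}$ and so close to the skeleton that $\La(V_i)+i\eta$ lies in the neighborhood too. The vertically displaced fronts then depict exactly the link of (a).

Part (c) is Proposition \ref{prop:slide}. Finally, the moves in Step 7 do not change $W$. Reidemeister moves and slides are isotopies of attaching spheres. If a component passes once through a wormhole, we slide the other sheets off the wormhole over it, and the two handles then cancel.
\end{proof}

\section{Applications}\label{sec:ex}

We conclude with two families of words in a plumbing, drawn with definite tangencies.

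\begin{example}
Suppose that the letters of $V$ are distinct zero sections. No perturbation is needed: all the $\Delta(x)$ vanish, and since $T$ is a tree at most one chain ends at each letter. So $\La(V)$ is the union of the spheres reached by chains, each joined to its predecessor according to \eqref{eq:table}. For instance, if three spheres $L_1,L_2,L_3$ sit on top of $L_0$, then $\tau_{L_3}\tau_{L_2}\tau_{L_1}(L_0)$ has three cusp sums. Inverting one twist replaces its cusp sum by a cone sum.\hfill$\Box$
\end{example}

\begin{example}
Powers can be drawn with fewer sheets than Proposition \ref{prop:stack} provides, because \eqref{eq:twist} holds for every integer $\e=k\neq0$. Let $S$ and $L$ be adjacent, with node $x$. Choose the round metric on $S$ so that the front of $L$ is $\sigma\operatorname{dist}(x,\cdot)^2/2$ near $x$, and so that $-x$ is outside the wormhole. Near $S$, the front of $\tau_S^k(L)$ is the rotation of \eqref{eq:r} with $r(t)=\sigma t-k\theta_\delta(t)$, where $r$ is now signed geodesic distance from $x$. Starting at $-k\pi$, this function crosses $|k|-1$ nonzero multiples of $\pi$. We therefore see $|k|$ parallel copies of $S$, joined by cones over $-x$ and $x$ alternately. The last copy is joined to $L$ as \eqref{eq:table} prescribes for the sign of $k$. The case $k=2$ is the word treated in \cite[Example 2.28]{CM}.\hfill$\Box$
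\end{example}

\begin{thebibliography}{CMP}

\bibitem[Av]{Av} R.~Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, arXiv:1204.3145.

\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism in Lefschetz fibrations}, arXiv:1504.00922.

\bibitem[BO]{BO} J.~D.~Beimler and W.~E.~Olsen, \emph{Weinstein handlebodies for the Painlev\'e Betti spaces}, arXiv:2511.17352.

\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[CM]{CM} R.~Casals and E.~Murphy, \emph{Legendrian fronts for affine varieties}, Duke Math. J. 168 (2019); arXiv:1610.06977. Numbering refers to the arXiv version.

\bibitem[CMP]{CMP} R.~Casals, E.~Murphy and F.~Presas, \emph{Geometric criteria for overtwistedness}, arXiv:1503.06221.

\bibitem[EF]{EF} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, arXiv:0801.2553.

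\bibitem[FT]{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997).

\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[GP]{GP} E.~Giroux and J.~Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017); arXiv:1411.6176.

\bibitem[Li]{Li} Y.~Li, \emph{Koszul duality via suspending Lefschetz fibrations}, arXiv:1710.09186.

\bibitem[MS]{MS} M.~Maydanskiy and P.~Seidel, \emph{Lefschetz fibrations and exotic symplectic structures on cotangent bundles of spheres}, J. Topol. 3 (2010).

\bibitem[Mu]{Mu} E.~Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem[MW]{MW} C.~Y.~Mak and W.~Wu, \emph{Dehn twist exact sequences through Lagrangian cobordism}, arXiv:1509.08028.

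\bibitem[Se99]{Se99} P.~Seidel, \emph{Lagrangian two--spheres can be symplectically knotted}, J. Differential Geom. 52 (1999).

\bibitem[Se08]{Se08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[St]{St} E.~Stenhede, \emph{An algorithm to Legendrian realize a curve on a ribbon surface}, arXiv:2604.08010.

\bibitem[vK]{vK} O.~van Koert, \emph{Lecture notes on stabilization of contact open books}, arXiv:1012.4359.

\end{thebibliography}

\end{document}
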